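\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large \bf The Minimum Higgs Sector of an Extended Standard Model}

\vskip.3cm
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
We complete the $SU_c(3)\times SU_L(2)\times U(1)\times SU_f(3)$ model of
Hwang and Yan without adding fermions. With the usual Higgs doublet, two
family octets of doublets and three family triplets, we give a
renormalizable potential and find its global minimum exactly. It leaves no
massless scalar and accommodates any lepton masses and mixing.
Charged-lepton flavor violation has rates of order $m_\nu^4$, to all loop
orders. We then solve the tree-level mass problem for a single octet, in
terms of the real zeros of one sextic polynomial. For Dirac neutrinos, a
single octet forces the lightest neutrino mass above 35 meV and the sum
above 0.13 eV, whatever the potential. For the lighter spectra required by
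standard cosmology, two octets are therefore necessary and sufficient.

\bigskip
\noindent PACS Indices: 12.60.-i (Models beyond the standard model);
11.30.Hv (Flavor symmetries); 14.60.Pq (Neutrino mass and mixing).
\end{abstract}

\section{Introduction}

A renormalizable gauge theory is specified by its fermions, its gauge group
and its Higgs sector. Hwang and Yan \cite{HY} fixed the first two: the known
quarks and leptons, with Dirac neutrinos, and a family group $SU_f(3)$
acting on the leptons. They asked that the Higgs sector be minimal and left
its dynamics open. Hwang later studied potentials for the scalars they
suggested \cite{Hwang}, but we shall see that those scalars cannot supply
the lepton masses.

The realistic models of gauged lepton families built since then
\cite{Alonso,BB,AC} use extra heavy leptons. In \cite{Alonso} the flavon
expectation values are read off from the data. In \cite{BB} three triplets
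break the family group, and an approximate custodial symmetry suppresses
flavor violation. The model of \cite{AC} has our gauge group and adds
vector-like charged leptons. The Dirac model of \cite{CHKO} has exactly our
fermions and explains the scale of the neutrino masses, but defers a full
treatment of the mixing. For the Yukawa sector, one family singlet and one
octet of doublets has been taken as the minimal choice, and it was studied
with Majorana neutrinos \cite{RS}.

We add two things to this work. The first is a complete model with no extra
fermions, a proven global minimum, and flavor violation controlled by the
neutrino masses. The second is a proof that its doublet content cannot be
reduced when $\sum m_\nu\le0.13$ eV. This proof needs some care, because one
octet already offers more parameters than there are lepton observables.

Our working rules are that the theory is renormalizable, that neutrinos are
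Dirac particles, and that fermion masses arise at tree level.

\section{The Statement of the Model}

We label multiplets by their dimensions under $SU_f(3)$ and $SU_L(2)$, in
that order. The quarks are family singlets. The leptons are $\Psi_L(3,2)$,
the right-handed charged leptons $\Psi_R^C(3,1)$, and the right-handed
neutrinos $\Psi_R(3,1)$. Each has
\begin{equation}
D_\mu=D_\mu^{\rm SM}-i\kappa\,\frac{\lambda^a}{2}F^a_\mu .
\end{equation}

Once $\Psi_L$ is a triplet, this assignment is forced. Let
$\epsilon_e,\epsilon_\nu$ be $1$, $-1$ or $0$ according as the right-handed
fields form a triplet, an antitriplet or singlets. The $SU_f(3)^3$ anomaly
is $2-\epsilon_e-\epsilon_\nu$, which vanishes only for two triplets. The
$SU_f(3)^2U(1)$ anomaly, $2(-\frac12)-(-1)$, then vanishes too.

Since $\bar3\otimes3=1\oplus8$, Dirac masses can come only from scalars of
type $(1,2)$ or $(8,2)$. In particular, the term
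$\bar\Psi_L\times\Psi_R\cdot\Phi(3,2)$ of \cite{HY} is not gauge invariant:
the center of $SU_f(3)$ changes its phase. Without an octet the three
charged leptons are degenerate.

We therefore take the scalars
\begin{equation}
\phi(1,2),\qquad \Phi_1(8,2),\ \Phi_2(8,2),\qquad
\chi_1(3,1),\ \chi_2(3,1),\ \chi_3(3,1), \label{fields}
\end{equation}
which have $4+64+18=86$ real components. Doublets have hypercharge $\frac12$
and the $\chi_i$ are neutral. Each $\Phi_k$ is a traceless $3\times3$ matrix
of doublets, and the $\chi_i$ are the columns of a matrix $\Omega$. Under
$g\in SU_f(3)$ we have $\Phi_k\to g\Phi_kg^\dagger$ and $\Omega\to g\Omega$.
The quarks couple to $\phi$ as usual, and the leptons through
\begin{equation}
\bar\Psi_L(y_0\phi+y_1\Phi_1)\Psi_R^C
+\eta\,\bar\Psi_L\tilde\Phi_2\Psi_R+h.c. \label{yuk}
\end{equation}
The tilde denotes the conjugate doublet, with Hermitian conjugation of the
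family matrix.

The potential is
\begin{align}
V={}&\lambda_0(\phi^\dagger\phi-v^2)^2
+\lambda_1\|\Omega^\dagger\Omega-w^2\|^2
+\lambda_2\|{\rm cof}\,\Omega-w\,\Omega^*\|^2\nonumber\\
&+\sum_{k=1,2}\Big\{\rho\,\|\Phi_k\Omega-\phi\,\Omega C_k\|^2
+\rho'\big(\|\Phi_k\|^2-\|C_k\|^2\phi^\dagger\phi\big)^2\Big\}. \label{V}
\end{align}
Here $\|\cdot\|^2$ sums the squared moduli of all components, and
$\lambda_i,\rho,\rho',v,w$ are positive. The $C_k$ are traceless matrices of
couplings, acting on the label of $\chi_i$. The cofactor matrix has columns
$\chi_2\times\chi_3$, $\chi_3\times\chi_1$, $\chi_1\times\chi_2$ and
transforms like $\Omega^*$. Thus $V$ is gauge invariant and quartic.

Three ingredients here are familiar: a vacuum that locks gauge and global
indices \cite{BH}, induced expectation values of heavy doublets \cite{BW},
and a separate doublet for the neutrinos \cite{DL}.

\medskip
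\noindent{\bf (A)} {\it For any $C_1,C_2$, the global minimum of $V$ is
unique up to gauge transformations. It preserves only color and
electromagnetism, and all 75 physical scalars are massive. Any lepton
masses and any mixing matrix can be obtained.}
\medskip

To prove this, note that $V$ is a sum of squares, so it is enough to find
its zeros. The second term vanishes only for $\Omega=wg$ with $g$ unitary.
Then ${\rm cof}\,\Omega=w^2(\det g)g^*$, so the third term requires
$\det g=1$. Up to a gauge transformation, the only zero is therefore
\begin{equation}
\Omega=w\,{\bf 1},\qquad \phi=(0,v)^T,\qquad \Phi_k=\phi\,C_k . \label{vac}
\end{equation}

A fluctuation is massless exactly when every expression squared in
(\ref{V}) is unchanged to first order. Put $\Omega=w(1+E)$. The second and
third terms give
\[
E+E^\dagger=0,\qquad ({\rm tr}E)\,{\bf 1}-(E+E^\dagger)^T=0,
\]
so $E\in su(3)$. The first term leaves three real directions for
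$\delta\phi$. The fourth fixes $\delta\Phi_k=\delta\phi\,C_k+\phi[E,C_k]$.
These are the eleven gauge directions, and the other $86-11=75$ are massive.

At $v=0$ the same computation gives twelve null directions. Hence for
$v\ll w$ there are 74 scalars with masses of order $w$ and one light Higgs
boson. The kinetic term of $\Omega$ gives every family gauge boson the mass
$\kappa w$, and the doublets add a positive semidefinite mass matrix. The
$W$ mass fixes $v^2(1+\|C_1\|^2+\|C_2\|^2)\simeq(174\ {\rm GeV})^2$.

Finally, let $U$ be the desired mixing matrix,
$\hat m={\rm diag}(m_1,m_2,m_3)$ the neutrino masses, and $\Pi$ a cyclic
permutation matrix. Choose
\begin{gather}
y_0v=\tfrac13(m_e+m_\mu+m_\tau),\qquad
y_1vC_1={\rm diag}(m_e,m_\mu,m_\tau)-y_0v,\nonumber\\
\eta vC_2^\dagger=U\hat m\,\Pi\,U^\dagger . \label{fit}
\end{gather}
Both $C_k$ are traceless. The charged-lepton mass matrix $M_e$ is diagonal
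with the right entries, and $M_\nu M_\nu^\dagger=U\hat m^2U^\dagger$. This
proves (A).

The vacuum does not depend on the exact sum-of-squares form. The quartic part
of $V$ is positive definite, and the minimum is nondegenerate transverse to
the gauge orbit. By compactness and the implicit function theorem, a small
enough change of all gauge-invariant couplings leaves a unique nearby
minimum with the same unbroken group.

\section{The Minimum Higgs Sector}

Suppose now that there is only one multiplet $\Phi(8,2)$. We allow any other
scalars, any potential, and all Dirac Yukawa couplings. Then
\[
M_e=c_0+c_1\langle\Phi^0\rangle,\qquad
M_\nu=c_0'+c_1'\langle\Phi^0\rangle^\dagger ,
\]
where $c_1\neq0$ because the charged leptons are not degenerate.
Eliminating $\langle\Phi^0\rangle$ and rephasing $\Psi_R$ and $\Psi_R^C$
gives
\begin{equation}
M_\nu=a+b\,M_e^\dagger,\qquad a,b\ge0 . \label{rel}
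\end{equation}
The same relation follows if the cross product of \cite{HY} is rescued by
reducing the family group to $SO(3)$.

Write $X=M_\nu$ and $N=X-a$. In the basis where $M_eM_e^\dagger$ is diagonal,
the data require
\begin{equation}
XX^\dagger=H\equiv U\hat m^2U^\dagger,\qquad
N^\dagger N=D\equiv{\rm diag}(d_e^2,d_\mu^2,d_\tau^2), \label{prob}
\end{equation}
with $d_\alpha=b\,m_\alpha$. Conversely, every solution with $b>0$ occurs in
a true vacuum: delete $\Phi_2$ from (\ref{V}), take $y_1vC_1$ to be the
traceless part of $N^\dagger/b$, and couple $\Psi_R$ to $\tilde\phi$ and
$\tilde\Phi_1$.

\subsection*{The exact criterion}

Define
\begin{equation}
P(s)=\det\big[(s-H)(s-D)+a^2s\big].
\end{equation}
With $x_i=s-m_i^2$ and $z_\alpha=s-d_\alpha^2$, expansion in $a^2s$ gives
\[
P=\prod_ix_i\prod_\alpha z_\alpha
+\sum_{\alpha,i}|U_{\alpha i}|^2\Big(a^2s\prod_{j\ne i}x_j
\prod_{\beta\ne\alpha}z_\beta+a^4s^2x_iz_\alpha\Big)+a^6s^3 .
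\]
So $P$ is a real sextic that contains only $a$, $b$ and observables.

\medskip
\noindent{\bf (B)} {\it Let $a>0$ and $H,D\ge0$. Equations (\ref{prob}) have
a solution if $P$ has no real zero, and only if $P\ge0$ on the real axis.
The solvable pairs $(H,D)$ are exactly the limits of pairs for which $P$ has
no real zero.}
\medskip

For a solution we have $XN^\dagger=H-aX$ and $X^\dagger N=D+aN$. Since
$X^\dagger$ commutes with $N^\dagger$,
\[
(s-XN^\dagger)(s-X^\dagger N)=s^2-s(H+D-a^2)+HD .
\]
Taking determinants gives $P(s)=|\det(s-XN^\dagger)|^2\ge0$ for real $s$.

For the converse we use the invariant-subspace method known from matrix
Riccati equations \cite{Riccati}. Since $P(0)\ne0$, $H$ is invertible. Put
\[
A_1=\begin{pmatrix}H^{-1}&0\\0&-1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&-a\\-a&a^2-D\end{pmatrix}.
\]
Then $\det(A_2-sA_1)=-P(s)/\det H$, so $A_1^{-1}A_2$ has three eigenvalues in
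the open upper half-plane. Let the columns of a $6\times3$ matrix $W$ span
their invariant subspace, so that $A_2W=A_1WZ$. With $S=W^\dagger A_1W$, the
matrix $W^\dagger A_2W=SZ$ is Hermitian, whence $SZ=Z^\dagger S$. The spectra
of $Z$ and $Z^\dagger$ are disjoint, so $S=0$ and $W^\dagger A_2W=0$.

In terms of the upper and lower blocks of $W$, the equation $S=0$ reads
$W_1^\dagger H^{-1}W_1=W_2^\dagger W_2$. A null vector of $W_2$ would be a
null vector of $W$, so $W_2$ is invertible. For $X=W_1W_2^{-1}$ the two
equations become $X^\dagger H^{-1}X=1$ and $(X-a)^\dagger(X-a)=D$, which is
(\ref{prob}).

The set of solvable pairs is closed, because $\|X\|^2={\rm tr}H$. The
resultant of the characteristic polynomials of $XN^\dagger$ and its adjoint
is a polynomial in the entries of $X$ and $X^*$, and is nonzero at $X=ia$.
Thus $XN^\dagger$ has no real eigenvalue for a dense set of $X$. This
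proves (B).

\subsection*{The lightest neutrino}

We measure masses in meV, use the standard parametrization of $U$, and assume
\begin{gather}
72\le\Delta m^2_{21}\le77,\qquad 2460\le m^2_{\max}-m^2_{\min}\le2580,
\nonumber\\
0.287\le s_{12}^2\le0.322,\qquad s_{13}^2\le0.0241,\qquad
0.44\le s_{23}^2\le0.59, \label{box}\\
0.058\le m_\mu/m_\tau\le0.06,\qquad 0<m_e/m_\tau\le3\times10^{-4}.\nonumber
\end{gather}
The phase $\delta$ is arbitrary. These intervals contain the $3\sigma$ ranges
of NuFit 7.0 for both mass orderings (Table 2 of \cite{NuFit}, variant
ATM-IC23).

\medskip
\noindent{\bf (C)} {\it With one octet, and for either ordering, the data
(\ref{box}) require $m_{\min}>35$ meV, and hence $\sum m_\nu>0.13$ eV. They
can always be reproduced if $m_{\min}\ge150$ meV.}
\medskip

The idea of the lower bound is that large $\mu$-$\tau$ mixing needs a larger
$d_\mu/d_\tau$ than the muon provides.

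Suppose $m_{\min}\le35$, so that $m_{\max}<61.7$. Let $\hat e_\alpha$ be the
flavor basis vectors and $u_i$ the columns of $U$. We have
$X\hat e_\alpha=a\hat e_\alpha+N\hat e_\alpha$ with
$|N\hat e_\alpha|=d_\alpha$. Therefore every unit vector $\xi$ obeys
\begin{equation}
a\,|\xi_\alpha|\le(\xi^\dagger H\xi)^{1/2}+d_\alpha . \label{dual}
\end{equation}
Also $a\le m_{\max}+d_e$ and $d_\tau\le m_{\max}+a$. These give $d_\tau<124$
and $d_e<0.04$.

\medskip
{\it Inverted ordering.} On the span of $\hat e_e$ and $\hat e_\mu$, the
matrix $X$ has norm at most $a+d_\mu$. Its middle singular value thus
satisfies $m_1\le a+d_\mu$. Since $m_1\ge0.984\,m_2$ and
$d_\mu\le0.06(m_2+a)$, we get $a\ge0.871\,m_2$.

Now let $u'$ be the normalized projection of $\hat e_\mu$ on the span of
$u_1,u_2$, and take $\xi=(2u_3+u')/\sqrt5$. From
$0.429\le|U_{\mu3}|^2\le0.59$ we get $|\xi_\mu|\ge0.92$. From $m_3^2<m_2^2/3$
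we get $\xi^\dagger H\xi\le\frac7{15}m_2^2$. Then (\ref{dual}) gives
\[
0.92\,a\le0.684\,m_2+0.06(m_2+a),
\]
so $a\le0.866\,m_2$. This is a contradiction.

\medskip
{\it Normal ordering.} Put $x=m_1^2\in[0,1225]$. We bound $a$, $d_\tau$ and
$d_\mu$ in turn.

Apply (\ref{dual}) with $\alpha=e$ to $\xi=(2u_1+u_2)/\sqrt5$ and to
$\xi=c_{12}u_1+s_{12}u_2$. This gives
\[
a^2\le\frac{(\sqrt{x+15.4}+0.04)^2}{0.9569},\qquad
a^2\le\frac{(\sqrt{x+24.8}+0.04)^2}{0.9759}.
\]
Use $(r+0.04)^2\le(1+\epsilon)r^2+0.0016(1+1/\epsilon)$, with
$\epsilon=0.004$ and $0.002$ respectively. Then $a^2\le f$ for either of
\begin{equation}
f=1.05\,x+16.6,\qquad f=1.027\,x+26.3 . \label{f}
\end{equation}

Next, $d_\tau^2=|X\hat e_\tau-a\hat e_\tau|^2\le
m_3^2+a^2+2a\sqrt{H_{\tau\tau}}$. Since $|U_{\tau3}|^2\le0.56$, we have
$H_{\tau\tau}\le x+1480$. So for any $t>0$,
\begin{equation}
d_\tau^2\le T(x)\equiv x+2580+(1+t)f+(x+1480)/t . \label{T}
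\end{equation}

For $d_\mu$, set $n=(s_{23},c_{23})^T$ and $n'=(c_{23},-s_{23})^T$. The
$\mu\tau$ block of $H$ is
\[
H_\perp=x+\Delta m^2_{21}\,pp^\dagger+\Delta m^2_{31}c_{13}^2\,nn^\dagger,
\qquad p=c_{12}n'-s_{12}s_{13}e^{i\delta}n .
\]
The inequality $|A+B|^2\ge0.99|A|^2-99|B|^2$ gives
$pp^\dagger\ge0.99\,c_{12}^2n'n'^\dagger-99\,s_{12}^2s_{13}^2nn^\dagger$.
Let $Y$ be the $\mu\tau$ block of $X$. The $\mu\tau$ part of $X\hat e_e$ has
length at most $d_e$, so
\[
YY^\dagger\ge H_\perp-d_e^2\ge
G\equiv(x+48)\,n'n'^\dagger+(x+2340)\,nn^\dagger .
\]
It follows that $Y^\dagger G^{-1}Y\ge1$. The column $y=Y\hat e_\mu$ thus obeys
$y^\dagger G^{-1}y\ge1$, as well as $|y-a\hat e_\mu|\le d_\mu$. For
$0\le\sigma<x+48$,
\begin{align*}
d_\mu^2&\ge|y-a\hat e_\mu|^2-\sigma\,(y^\dagger G^{-1}y-1)\\
&\ge\sigma\Big[1-a^2\Big(\frac{c_{23}^2}{x+48-\sigma}
+\frac{s_{23}^2}{x+2340-\sigma}\Big)\Big],
\end{align*}
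where the last line is the minimum over all $y$. It is smallest for
$s_{23}^2=0.44$ and $a^2=f$. Choosing $\sigma=x+48-0.84f>0$ gives
\begin{equation}
d_\mu^2\ge L(x)\equiv(x+48-0.84f)
\Big[\frac13-\frac{0.44f}{2292+0.84f}\Big]. \label{L}
\end{equation}

For both choices in (\ref{f}), $f$ and $\sigma$ are negative at the pole of
$L$. Hence $L$ is a linear function minus a positive multiple of
$1/(2292+0.84f)$, and is concave for $x\ge0$. Since $T$ is linear, it is
enough to compare $L$ with $(0.06)^2T$ at the ends of two intervals:
\begin{center}
\begin{tabular}{ccrcc}
\hline
$f$ & $t$ & $x$ & $L\ge$ & $0.0036\,T\le$\\ \hline
$1.05x+16.6$ & 4 & 0 & 11.24 & 10.92\\
 & & 400 & 21.21 & 20.28\\
$1.027x+26.3$ & 1.5 & 400 & 21.09 & 19.18\\
 & & 1225 & 32.16 & 31.75\\ \hline
\end{tabular}
\end{center}
So $d_\mu>0.06\,d_\tau$ throughout, contrary to (\ref{box}). Thus
$m_{\min}>35$ in both orderings, and $\sum m_\nu>35+36+60=131$.

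\medskip
{\it Existence for heavier neutrinos.} Let $m_{\min}\ge150$. Choose
$a^{-2}=(H^{-1})_{ee}$ and $d_\tau=1.8\,a$, and rescale so that $a=1$. The
matrix $R=H^{-1}-1$ has $R_{ee}=0$. Its spectrum lies in an interval that
contains 0 and has length at most $2580/150^2<0.115$. So its $\mu\tau$ block
$R_\perp$ has operator norm below $0.115$. The vector
$k=(R_{\mu e},R_{\tau e})^T$ has $|k|<0.115/2$, because $|k|^2$ is the variance
of $R$ in the state $\hat e_e$.

For real $s$ define
\[
q_\alpha=s^2-d_\alpha^2s+d_\alpha^2>0,\qquad
g_\alpha=s(s+1-d_\alpha^2)/q_\alpha .
\]
With $q$ and $g$ the corresponding diagonal matrices,
$H^{-1}[(s-H)(s-D)+s]=(1+Rg)q$. Eliminating the $e$ row shows that
$P(s)\ne0$ whenever
\begin{equation}
1+R_\perp g_\perp-kk^\dagger g_eg_\perp \label{schur}
\end{equation}
is invertible, where $g_\perp={\rm diag}(g_\mu,g_\tau)$.

Write $d=d_\alpha$ for $\alpha=\mu,\tau$. The identity
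\[
(1+d)^2q_\alpha-d(2+d)\,s(s+1-d^2)=(s-d-d^2)^2
\]
and its image under $d\to-d$ give
\[
-\frac{(1-d)^2}{d(2-d)}\le g_\alpha\le\frac{(1+d)^2}{d(2+d)} .
\]
For every flavor and real $\beta$, the Cauchy-Schwarz inequality gives
$(s+\beta)^2/q_\alpha(s)\le q_\alpha(-\beta)/\min q_\alpha$. Applying this to
the factors of
$g_eg_\alpha=(s^2/q_e)(s+1-d_e^2)(s+1-d^2)/q_\alpha$ yields
\[
|g_eg_\alpha|\le\frac{\sqrt{1+2d^2}}{d^2(1-d^2/4)(1-d_e^2/4)} .
\]
Now $0.1044\le d_\mu\le0.108$ and $d_\tau=1.8$, so $|g_\alpha|<5.6$ and
$|g_eg_\alpha|<94$. The matrix (\ref{schur}) therefore differs from the
identity in norm by less than
\[
5.6\,(0.115)+94\,(0.115/2)^2<0.96 .
\]
Hence $P$ has no real zero, and (B) provides a solution. This proves (C).

One octet is thus compatible with the oscillation data and with the
kinematic limit of 0.45 eV \cite{KATRIN}. It conflicts with the 95\% limits
on $\sum m_\nu$ in $\Lambda$CDM cosmology, which are about 0.06--0.09 eV.
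With evolving dark energy the limits relax to about 0.11--0.17 eV, and (C)
is then not decisive \cite{cosmo}.

\subsection*{Counting the fields}

\noindent{\bf (D)} {\it If $\sum m_\nu\le0.13$ eV, any Higgs sector that
reproduces the data contains at least one $(1,2)$ and two $(8,2)$. Suppose
further that all other scalars are of the types $(1,2)$, $(3,1)$, $(3,2)$
used in \cite{HY}, that the $(3,1)$ fields alone break $SU_f(3)$ completely,
and that no physical scalar is massless. Then there are at least 86 real
scalar fields, with equality only for (\ref{fields}).}
\medskip

The quark masses need a $(1,2)$, and (C) requires two octets. One triplet
leaves an $SU(2)$ unbroken, so at least two are needed. This makes 80 real
fields. Apart from (\ref{fields}), the only candidates with at most 86 are
this set and this set with a second $(1,2)$.

In both cases the common phase of $\chi_1,\chi_2$ is a symmetry of every
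renormalizable potential. Indeed, invariance under the center of $SU_f(3)$
forces a term violating it to contain exactly three $\chi$'s, or three
conjugates. A single doublet cannot be the fourth factor, and
$\chi_i\cdot\chi_j\times\chi_k$ vanishes when there are only two triplets.

If there is no physical Goldstone boson, this phase rotation must act on the
vacuum as a gauge transformation. Its electroweak part fixes
$\langle\phi\rangle\neq0$, so it is electromagnetic and acts trivially. Its
family generator fixes both $\langle\chi_i\rangle$, so it is
${\rm diag}(1,1,-2)$ in a suitable basis. This generator commutes with both
$\langle\Phi_k\rangle$, and hence with $M_e$ and $M_\nu$. One lepton family
then does not mix, contrary to observation. This proves (D).

\section{Lepton-flavor-violating Processes}

We return to the model of Section 2, with the couplings (\ref{fit}). Its gauge
bosons and octet scalars connect different families with unsuppressed
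couplings. Nevertheless the following holds.

\medskip
\noindent{\bf (E)} {\it To all loop orders, a lepton-flavor-violating
amplitude among charged leptons, quarks and photons has no term of order zero
or one in the neutrino masses.}
\medskip

At fixed $\eta$ the neutrino masses are proportional to $C_2$. First set
$C_2=0$. Since $C_1$ is diagonal, the Lagrangian is invariant under the
global transformation $\Omega\to\Omega h^{-1}$ for any diagonal $h\in SU(3)$.
This acts only on scalars and has no anomaly. Combined with the gauge
transformation $h$, it preserves the vacuum (\ref{vac}) and acts on the
leptons as $h$. Total lepton number is also conserved. Hence $L_e$, $L_\mu$
and $L_\tau$ are separately conserved, and the amplitude vanishes. A similar
selection rule appears in Sumino's family gauge model \cite{Sumino}.

Next, the Lagrangian and the vacuum are unchanged under
\[
(\Phi_2,\ \Psi_R,\ C_2)\to-(\Phi_2,\ \Psi_R,\ C_2).
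\]
The external particles are even, so the amplitude is even in $C_2$. The
counterterms respect both symmetries. This proves (E).

Up to logarithms, the rates of $\mu\to e\gamma$, $\mu\to3e$, $\mu$-$e$
conversion and their $\tau$ analogues therefore carry the factor
\begin{equation}
\|C_2\|^4=\Big(\frac{m_1^2+m_2^2+m_3^2}{\eta^2v^2}\Big)^2
\sim\frac{10^{-50}}{\eta^4},
\end{equation}
where the number is for a hierarchical spectrum and $v\simeq174$ GeV. The
$m_\nu^4$ suppression, estimated in \cite{HY} for $\mu\to e\gamma$ alone,
holds here for all these processes. The sign symmetry also makes the
smallness of $C_2$ stable under radiative corrections.

Flavor-conserving effects remain. For $v\ll w$, family gauge exchange gives
the contact interaction $j^a_\mu j^{a\mu}/2w^2$, where $j^a$ is the family
current of the leptons. It changes the muon-decay amplitude by a fraction
$v^2/2w^2$, which is $1.5\times10^{-4}$ at $w=10$ TeV. Such effects decouple
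as $w$ grows, and $w$ is a free parameter.

\section{The Remaining Questions}

Under our working rules, the Higgs question of \cite{HY} now has an answer:
the fields (\ref{fields}) suffice, and for light neutrinos they are minimal
in the sense of (D). Three questions remain.

First, where exactly is the one-octet threshold? Statement (C) places it
between 35 and 150 meV, and (B) determines it for any given data. We have not
carried out that evaluation. Both statements hold at tree level. The margin
in the normal-ordering bound is modest, so percent-level loop corrections to
(\ref{rel}) could lower it appreciably. The bound does not apply to Majorana
neutrinos.

Second, can the lepton masses be explained? Here they enter through the
couplings $C_k$. The small electron mass is a cancellation between the two
terms of $M_e$, and $v\ll w$ needs the usual tuning. Electroweak singlets in
other family representations might relate the couplings, or lower the count
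of 86. They cannot remove the second octet.

Third, what is the dark matter? The model was not built to contain a
candidate, and we leave this question of \cite{HY} open.

\end{document}
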